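\documentclass[10pt, a4paper]{amsart}
\usepackage{amssymb}

\def\PP{{\mathbb P}}
\def\Fq{{\mathbb F}_q}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}
\DeclareMathOperator{\vspan}{span}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Compression and Higher Weights of Grassmann Codes]{Compression of Subspaces, Schubert Unions, and Higher Weights of Grassmann Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short and self-contained proof of the formulae of Ghorpade, Patil and Pillai for two higher weights of the Grassmann code $C(2,m)$. It rests on the observation that a simple operation on subspaces of an exterior power preserves the dimension and never lowers the number of decomposable vectors. Only linear algebra is used, and no information about the weights of individual codewords is needed. The same argument proves the formulae for $C(\ell,m)$ whenever $2\le \ell\le m-2$. It also proves the conjecture of Hansen, Johnsen and Ranestad that all the higher weights of Grassmann codes are computed by Schubert unions.
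\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $V$ be a vector space of dimension $m$ over the finite field $\Fq$, and let $\ell$ be an integer with $2\le \ell\le m-2$. The nonzero products $v_1\wedge\cdots\wedge v_\ell$ are called the \emph{decomposable} vectors of $\ext{\ell}V$. Up to scalars, they are the $\Fq$-rational points of the Grassmann variety $G_{\ell,m}\subseteq\PP(\ext{\ell}V)$. For a subspace $E$ of $\ext{\ell}V$, put
$$
g(E):=|\PP(E)\cap G_{\ell,m}(\Fq)|,
$$
so that $E$ contains $(q-1)g(E)$ decomposable vectors. How large can $g(E)$ be when the dimension of $E$ is prescribed? This amounts to asking for the higher weights $d_r=d_r(C(\ell,m))$ of the Grassmann code $C(\ell,m)$. Indeed, with the notation
$$
n:=|G_{\ell,m}(\Fq)|,\quad k:=\binom{m}{\ell},\quad \delta:=\ell(m-\ell),\quad \mu:=\max\{\ell,m-\ell\}+1,
$$
the definitions, recalled in Section \ref{sec:weights}, give
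\begin{equation}
\label{dr}
d_r=n-\max\{g(E):\dim E=k-r\}.
\end{equation}

For $0\le r\le\mu$, it is known that
\begin{equation}
\label{old}
d_r=q^{\delta}+q^{\delta-1}+\cdots+q^{\delta-r+1}
\quad\text{and}\quad
d_{k-r}=n-(1+q+\cdots+q^{r-1}).
\end{equation}
The first formula is due to Nogin \cite{N} (see also \cite{GL}), and the second to Hansen, Johnsen and Ranestad \cite{HJR}. The main theorem of Ghorpade, Patil and Pillai \cite{GPP} determines the next weight at each end when $\ell=2$ and $m\ge4$:
\begin{equation}
\label{new}
\begin{aligned}
d_{\mu+1}&=\left(q^{\delta}+q^{\delta-1}+\cdots+q^{\delta-\mu+1}\right)+q^{\delta-2},\\
d_{k-\mu-1}&=n-\left(1+q+\cdots+q^{\mu-1}+q^2\right).
\end{aligned}
\end{equation}
Their proof classifies the subspaces whose nonzero elements are all decomposable, and counts, case by case, the decomposable vectors in extensions of such subspaces. To reach $d_{\mu+1}$, it further uses the Hodge star operator, Nogin's results on the weights of the codewords of $C(2,m)$, and a refinement of the Griesmer--Wei bound.

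It was conjectured in \cite[Conj.~5.4]{HJR} that the maximum in \eqref{dr} is always attained by the span of a \emph{Schubert union}, that is, of a union of Schubert varieties for one fixed flag. For $\ell=2$, Ghorpade, Johnsen, Patil and Pillai \cite{GJPP} deduced this from a formula in Patil's thesis \cite{P}, which we know only through their account. For general $\ell$, Datta and Dutta \cite{DD} have found the second smallest nonzero weight of a codeword. Khaneja and Singh \cite{KS} have classified the codewords of that weight, partly with a view to computing further higher weights.

The purpose of this note is to give a simpler proof of \eqref{new}, which uses none of the results above. Its one inequality is this: a linear subspace meets a coset of a subspace $K$ in no more points than it meets $K$ itself. In Section \ref{sec:compression} we deduce that $E$ can be ``compressed'' without lowering $g(E)$. In Section \ref{sec:schubert} we compress $E$ until it is the span of a Schubert union. In Section \ref{sec:weights} both formulae in \eqref{new} are read off from the single sequence $0,1,2,2,3,\dots,\mu-1$.

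Assuming $\ell=2$ would not shorten the argument, so we do not assume it. As a result, we obtain \eqref{new} and the conjecture on Schubert unions for every $\ell$ with $2\le\ell\le m-2$. As far as we know, both are new in this generality.

\section{Compression of Subspaces}
\label{sec:compression}

Suppose $V=\Fq e\oplus H$, where $H$ is a hyperplane of $V$. Each element of $\ext{\ell}V$ is uniquely of the form $e\wedge u+\eta$ with $u\in\ext{\ell-1}H$ and $\eta\in\ext{\ell}H$. Let $P$ be the projection given by
$$
P(e\wedge u+\eta):=e\wedge u .
$$
Its kernel is $\ext{\ell}H$, and it fixes every element of $e\wedge\ext{\ell-1}H=e\wedge\ext{\ell-1}V$. The \emph{compression} of a subspace $E$ of $\ext{\ell}V$ by $P$ is the subspace
$$
E':=(E\cap\ker P)\oplus P(E).
$$
Note that $E'$ is stable under $P$, and that $E'=E$ if $E$ is already stable under $P$.

\begin{lemma}
\label{lem:compress}
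We have $\dim E'=\dim E$ and $g(E')\ge g(E)$.
\end{lemma}

\begin{proof}
The first assertion is the rank--nullity theorem. For the second, we claim that for each nonzero $u\in\ext{\ell-1}H$, the set
$$
L_u:=\{\eta\in\ext{\ell}H : e\wedge u+\eta\text{ is decomposable}\}
$$
is either empty or a linear subspace. Suppose $\eta\in L_u$. The $\ell$-dimensional subspace of $V$ corresponding to $e\wedge u+\eta$ is not contained in $H$, and so
$$
e\wedge u+\eta=(e+h)\wedge h_2\wedge\cdots\wedge h_\ell
\quad\text{for some } h,h_2,\dots,h_\ell\in H.
$$
Hence $u=h_2\wedge\cdots\wedge h_\ell$ and $\eta=h\wedge u$. Conversely, for such a $u$, the vector $(e+h')\wedge u$ is decomposable for every $h'\in H$. Thus $L_u=H\wedge u$, which proves the claim.

Now put $K:=E\cap\ker P$. Both $E$ and $E'$ are mapped onto $P(E)$ by $P$, and we compare them fibre by fibre. Over $0$, both fibres are $K$. Over a nonzero $e\wedge u\in P(E)$, the fibre in $E$ is $e\wedge u+\eta_0+K$ for some $\eta_0\in\ext{\ell}H$, and the fibre in $E'$ is $e\wedge u+K$. These contain, respectively,
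$$
|(\eta_0+K)\cap L_u| \quad\text{and}\quad |K\cap L_u|
$$
decomposable vectors. By the claim, $(\eta_0+K)\cap L_u$ is either empty or a coset of $K\cap L_u$. So the first number is at most the second.
\end{proof}

\section{Linear Sections and Schubert Unions}
\label{sec:schubert}

Fix a basis $e_1,\dots,e_m$ of $V$. Let $I(\ell,m)$ be the set of all subsets $\alpha=\{\alpha_1<\cdots<\alpha_\ell\}$ of $\{1,\dots,m\}$. For $\alpha\in I(\ell,m)$ and $J\subseteq I(\ell,m)$, put
$$
e_\alpha:=e_{\alpha_1}\wedge\cdots\wedge e_{\alpha_\ell},\qquad
\rho(\alpha):=\sum_{t=1}^{\ell}(\alpha_t-t),\qquad
E_J:=\vspan\{e_\alpha:\alpha\in J\}.
$$
We call $\rho(\alpha)$ the \emph{height} of $\alpha$. Write $\beta\le\alpha$ if $\beta_t\le\alpha_t$ for all $t$, and call $J$ an \emph{ideal} if $\beta\le\alpha\in J$ implies $\beta\in J$.

A \emph{lowering} of $\alpha$ replaces an element $i+1\in\alpha$ by $i$, where $i\ge1$ and $i\notin\alpha$. It decreases the height by $1$. Any $\beta<\alpha$ is reached from $\alpha$ by lowerings: at each step, lower the first entry that exceeds the corresponding entry of $\beta$. Hence $J$ is an ideal if and only if it is closed under lowerings.

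\begin{theorem}
\label{thm:ideal}
Let $0\le r\le k$. The maximum of $g(E)$ over the $r$-dimensional subspaces $E$ of $\ext{\ell}V$ is attained at $E_J$ for some ideal $J$ with $r$ elements.
\end{theorem}

\begin{proof}
Call an $r$-dimensional subspace \emph{optimal} if it attains the maximum. By Lemma \ref{lem:compress}, every compression of an optimal subspace is optimal.
\smallskip

\emph{Step 1: some $E_J$ is optimal.}
Let $P_i$ be the projection given by $e=e_i$ and $H=\vspan\{e_j:j\ne i\}$. It fixes $e_\alpha$ if $i\in\alpha$ and kills $e_\alpha$ otherwise. The $P_i$ commute, so a subspace stable under $P_j$ remains so after compression by $P_i$. Compressing an optimal subspace by $P_1,\dots,P_m$ in turn, we therefore get an optimal subspace $E$ stable under every $P_i$. Then $E$ is stable under each product $\prod_{i\in\alpha}P_i$, which is the coordinate projection onto $\Fq e_\alpha$. Hence $E=E_J$ for some $J$.
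\smallskip

\emph{Step 2: $J$ can be taken to be an ideal.}
Among the sets $J$ with $E_J$ optimal, choose one with the least sum of heights. Fix $i$ with $1\le i<m$. Whenever $i+1\in\alpha$ and $i\notin\alpha$, write $\alpha^-$ for the result of lowering $i+1$ to $i$. Let $P$ be the projection given by
$$
e=e_i \quad\text{and}\quad H=\vspan\big(\{e_{i+1}-e_i\}\cup\{e_j: j\ne i,\,i+1\}\big).
$$
Since $e_\alpha-e_{\alpha^-}\in\ext{\ell}H$ whenever $\alpha^-$ is defined, we have
$$
P(e_\alpha)=
\begin{cases}
e_\alpha & \text{if } i\in\alpha,\\
e_{\alpha^-} & \text{if } i\notin\alpha \text{ and } i+1\in\alpha,\\
0 & \text{if } i\notin\alpha \text{ and } i+1\notin\alpha.
\end{cases}
$$
Thus $\ext{\ell}V$ is a direct sum of $P$-stable blocks, namely the planes $\vspan\{e_\alpha,e_{\alpha^-}\}$ and the lines spanned by the remaining basis vectors. The space $E_J$ is the sum of its intersections with these blocks, and it can be compressed one block at a time. Each intersection is $P$-stable, and hence unchanged, unless it is a line $\Fq e_\alpha$ with $\alpha^-$ defined and $\alpha^-\notin J$. Such a line becomes $\Fq e_{\alpha^-}$. If this happened in any block, the compression would be an optimal subspace $E_{J'}$ with a smaller sum of heights. So $\alpha\in J$ implies $\alpha^-\in J$. As $i$ was arbitrary, $J$ is an ideal.
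\end{proof}

The points in $E_J$ are counted by the usual decomposition of $G_{\ell,m}$ into Schubert cells (cf.\ \cite[Prop.~2.3]{HJR}). We recall the argument.

\begin{lemma}
\label{lem:count}
If $J$ is an ideal, then $g(E_J)=\sum_{\alpha\in J}q^{\rho(\alpha)}$.
\end{lemma}

\begin{proof}
By row reduction, each $\ell$-dimensional subspace of $V$ has a unique basis of the form
$$
w_t=e_{\alpha_t}+\sum_{j<\alpha_t,\ j\notin\alpha}c_{tj}\,e_j \qquad (1\le t\le \ell),
$$
with $\alpha\in I(\ell,m)$ and $c_{tj}\in\Fq$. For a given $\alpha$ there are $q^{\rho(\alpha)}$ such subspaces; they form the Schubert cell of $\alpha$. The product $w_1\wedge\cdots\wedge w_\ell$ is $e_\alpha$ plus a linear combination of the $e_\beta$ with $\beta<\alpha$. It therefore lies in $E_J$ if and only if $\alpha\in J$.
\end{proof}

The unions of Schubert cells indexed by ideals are exactly the Schubert unions. Thus Theorem \ref{thm:ideal} is the conjecture of \cite{HJR} quoted in Section \ref{sec:intro}.

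\begin{remark}
The operations used above are not new. The passage from $J$ to $J'$ in Step 2 is the shifting of Erd\H{o}s, Ko and Rado \cite{EKR}. Replacing a subspace of an exterior power by a coordinate subspace is familiar from initial ideals and algebraic shifting; see Kalai \cite{Ka} and Scott and Wilmer \cite{SW}. Geometrically, $E'$ is a limit of $E$ under the maps that rescale $e$ and fix $H$. The realization of shifting as a limit of linear maps is found in Knutson \cite{Kn}, Woodroofe \cite{W}, and Bulavka, Gandini and Woodroofe \cite{BGW}. A shifting technique for families of subspaces has also been introduced recently in \cite{Sh}; we have not compared it with compression. Finally, a splitting of $G_{\ell,m}$ along a hyperplane of $V$ is used in \cite{DD} to study hyperplane sections. Our contribution is the inequality of Lemma \ref{lem:compress} and its application to higher weights.
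\end{remark}

\section{Higher Weights of the Grassmann Code $C(\ell,m)$}
\label{sec:weights}

Choose representatives $\omega_1,\dots,\omega_n\in\ext{\ell}V$ of the points of $G_{\ell,m}(\Fq)$. The code $C(\ell,m)$ consists of the words $(f(\omega_1),\dots,f(\omega_n))$, where $f$ is a linear form on $\ext{\ell}V$. The \emph{support} of a subcode is the set of positions at which some word of the subcode is nonzero, and $d_r$ is the least size of the support of an $r$-dimensional subcode. The $\omega_i$ span $\ext{\ell}V$, so each word determines its form $f$. Taking common kernels therefore matches the $r$-dimensional subcodes with the subspaces $E$ of dimension $k-r$. The support corresponding to $E$ is $\{i:\omega_i\notin E\}$, and this gives \eqref{dr}.

\begin{corollary}
\label{cor:weights}
For $0\le r\le k$ we have
$$
d_{k-r}=n-\max_J\sum_{\alpha\in J}q^{\rho(\alpha)}
\quad\text{and}\quad
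d_r=\min_J\sum_{\alpha\in J}q^{\delta-\rho(\alpha)},
$$
where $J$ runs over the ideals with $r$ elements.
\end{corollary}

\begin{proof}
The first formula follows from \eqref{dr}, Theorem \ref{thm:ideal} and Lemma \ref{lem:count}. Apply it with $k-r$ in place of $r$. Since $n=\sum_{\alpha\in I(\ell,m)}q^{\rho(\alpha)}$, we find that $d_r$ is the minimum of $\sum_{\alpha\in S}q^{\rho(\alpha)}$ over the $r$-element sets $S$ whose complement is an ideal. The involution $\alpha\mapsto\{m+1-i:i\in\alpha\}$ reverses the order on $I(\ell,m)$, so it matches these sets with the $r$-element ideals. It also changes the height $\rho(\alpha)$ into $\delta-\rho(\alpha)$. This yields the second formula.
\end{proof}

Define the \emph{profile} of an ideal to be the list of the heights of its elements, in nondecreasing order. Since an ideal is closed under lowerings, a nonempty profile starts at $0$ and rises by steps of at most $1$. If the profile of one $r$-element ideal is termwise at least as large as that of every other, then this ideal attains both the maximum and the minimum in Corollary \ref{cor:weights}.

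\begin{theorem}
\label{thm:main}
For every prime power $q$ and all $\ell,m$ with $2\le\ell\le m-2$, we have
$$
d_{k-\mu-1}\left(C(\ell,m)\right)=n-\left(1+q+\cdots+q^{\mu-1}+q^2\right)
$$
and
$$
d_{\mu+1}\left(C(\ell,m)\right)=\left(q^{\delta}+q^{\delta-1}+\cdots+q^{\delta-\mu+1}\right)+q^{\delta-2}.
$$
In particular, these formulae hold for $C(2,m)$ whenever $m\ge4$.
\end{theorem}

\begin{proof}
It suffices to show that the termwise largest profile of an ideal with $\mu+1$ elements is
\begin{equation}
\label{profile}
0,\ 1,\ 2,\ 2,\ 3,\ \dots,\ \mu-1,
\end{equation}
that is, the list $0,1,\dots,\mu-1$ with the entry $2$ doubled. Consider the ideals
$$
A:=\{\alpha:\alpha\supseteq\{1,\dots,\ell-1\}\}
\quad\text{and}\quad
B:=\{\alpha:\alpha\subseteq\{1,\dots,\ell+1\}\}.
$$
Their profiles are $0,1,\dots,m-\ell$ and $0,1,\dots,\ell$, so $\max\{|A|,|B|\}=\mu$. Their complements are defined by $\alpha_{\ell-1}\ge\ell$ and by $\alpha_\ell\ge\ell+2$. Hence each complement has a least element, namely
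$$
\beta:=\{1,\dots,\ell-2,\,\ell,\,\ell+1\}
\quad\text{and}\quad
\gamma:=\{1,\dots,\ell-1,\,\ell+2\},
$$
respectively. (For $\ell=2$, these are $\{2,3\}$ and $\{1,4\}$.) Both have height $2$. Thus $A\cup\{\beta\}$ and $B\cup\{\gamma\}$ are ideals, and at least one of them has the profile \eqref{profile}.

Now let $J$ be any ideal with $\mu+1$ elements. It is too large to lie in $A$ or in $B$, so it contains both $\beta$ and $\gamma$. It therefore has four elements of heights $0,1,2,2$, and the first four terms of its profile are at most $0,1,2,2$. The later terms rise by steps of at most $1$, so the whole profile is termwise at most \eqref{profile}.
\end{proof}

\begin{remark}
The formulae \eqref{old} come out in the same way. For $r\le\mu$, the profile of an $r$-element ideal is termwise at most $0,1,\dots,r-1$, and equality holds for the $r$ lowest elements of the larger of $A$ and $B$. For the remaining values of $r$, Corollary \ref{cor:weights} reduces the computation of $d_r(C(\ell,m))$ to an extremal problem about ideals in $I(\ell,m)$. We do not solve that problem in closed form here. For $\ell=2$ it is studied in \cite{HJR, GJPP}.
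\end{remark}

\begin{thebibliography}{99}

\bibitem{BGW}
D. Bulavka, F. Gandini and R. Woodroofe, \emph{A Hilton--Milner theorem for exterior algebras}, arXiv:2406.17857.

\bibitem{DD}
M. Datta and T. Dutta, \emph{The second minimum weight of Grassmann codes}, arXiv:2508.18844.

\bibitem{EKR}
P. Erd\H{o}s, C. Ko and R. Rado, \emph{Intersection theorems for systems of finite sets}, Quart. J. Math. Oxford (2) \textbf{12} (1961), 313--320.

\bibitem{GJPP}
S. R. Ghorpade, T. Johnsen, A. R. Patil and H. K. Pillai, \emph{Higher weights of Grassmann codes in terms of properties of Schubert unions}, arXiv:1105.0087.

\bibitem{GL}
S. R. Ghorpade and G. Lachaud, \emph{Higher weights of Grassmann codes}, in: Coding Theory, Cryptography and Related Areas (Guanajuato, 1998), Springer, Berlin, 2000, 122--131.

\bibitem{GPP}
S. R. Ghorpade, A. R. Patil and H. K. Pillai, \emph{Decomposable subspaces, linear sections of Grassmann varieties, and higher weights of Grassmann codes}, Finite Fields Appl. \textbf{15} (2009), 54--68; arXiv:0710.5161.

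\bibitem{HJR}
J. P. Hansen, T. Johnsen and K. Ranestad, \emph{Schubert unions in Grassmann varieties}, Finite Fields Appl. \textbf{13} (2007), 738--750; arXiv:math/0503121.

\bibitem{Ka}
G. Kalai, \emph{Algebraic shifting}, in: Computational Commutative Algebra and Combinatorics (Osaka, 1999), Adv. Stud. Pure Math. \textbf{33}, Math. Soc. Japan, Tokyo, 2002, 121--163.

\bibitem{KS}
M. Khaneja and P. Singh, \emph{Minimum Schubert codewords and second-minimum Grassmann codewords}, arXiv:2609.04916.

\bibitem{Kn}
A. Knutson, \emph{Schubert calculus and shifting of interval positroid varieties}, arXiv:1408.1261.

\bibitem{N}
D. Yu. Nogin, \emph{Codes associated to Grassmannians}, in: Arithmetic, Geometry and Coding Theory (Luminy, 1993), de Gruyter, Berlin, 1996, 145--154.

\bibitem{P}
A. R. Patil, Ph.D. thesis, Indian Institute of Technology Bombay; Theorem 6.18, as quoted in \cite[\S 3]{GJPP}.

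\bibitem{SW}
A. Scott and E. Wilmer, \emph{Combinatorics in the exterior algebra and the Bollob\'as Two Families Theorem}, arXiv:1907.06019.

\bibitem{W}
R. Woodroofe, \emph{An algebraic groups perspective on Erd\H{o}s--Ko--Rado}, arXiv:2007.03707.

\bibitem{Sh}
\emph{A shifting technique for vector spaces}, preprint (2026), arXiv:2612.33362.

\end{thebibliography}

\end{document}
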